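\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\C}{\mathcal C}
\newcommand{\CS}{\mathcal C S}
\newcommand{\CSN}{\mathcal C S/N}
\newcommand{\MCG}{\mathcal{MCG}^\pm(S)}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\mathcal N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of QI-rigidity for random quotients]{A short proof that random quotients of mapping class groups are quasi-isometrically rigid}
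\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mangioni proved quasi-isometric rigidity for random quotients of mapping class groups, and more generally for large translation quotients with a surface-inherited hierarchically hyperbolic structure. We give a short proof in the same generality. It uses neither the Quasiflats Theorem nor the quasi-isometric rigidity of mapping class groups, which it reproves. We show directly that quasi-isometries preserve Dehn twist flats, using the distance formula and elementary topology in an asymptotic cone. Algebraic rigidity then follows in a few lines.
\end{abstract}

\maketitle

\section*{Introduction}
A mapping class group can be recovered from its large-scale geometry. Outside a few small surfaces $S$, every self-quasi-isometry of the extended mapping class group $\MCG$ is close to a left multiplication \cite{Ham,BKMM,Bow18}. The standard way to see this is to extract from the quasi-isometry an automorphism of the curve graph $\CS$, and then to apply Ivanov's theorem \cite{Iva,Kor,Luo}.

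Mangioni \cite{Man} showed that this rigidity survives the addition of random relators. Run $k$ independent random walks on $\MCG$, driven by \emph{permissible} measures (see Section~\ref{sec:examples}; the uniform measure on a finite symmetric generating set is an example). If $N_n$ is the normal closure of their positions at time $n$, then $\MCG/N_n$ is a \emph{random quotient}. It has a property \emph{asymptotically almost surely} (a.a.s.) if the probability of that property tends to $1$ as $n\to\infty$. The aim of this paper is to give a simpler proof of Mangioni's theorem.

\subsection*{Rigidity results}
Two groups are \emph{weakly commensurable} if they become isomorphic after passing to finite-index subgroups and then to quotients by finite normal subgroups.

\begin{thmintro}[Quasi-isometric rigidity]\label{A}
Let $S$ have complexity at least $4$. A random quotient $G$ of $\MCG$ a.a.s.\ has the following properties.
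\begin{enumerate}
\item Each self-quasi-isometry of $G$ is at bounded distance from a left multiplication.
\item Each finitely generated group quasi-isometric to $G$ is weakly commensurable with $G$.
\end{enumerate}
\end{thmintro}

\subsection*{Large translation quotients}
Following \cite{Man}, we call $\MCG/N$ a \emph{large translation quotient} if each non-trivial element of $N$ moves each vertex of $\CS$ a distance at least $9$. By \cite{ABMNR}, a random quotient is a.a.s.\ of this kind, and it inherits from $\MCG$ a hierarchically hyperbolic group (HHG) structure, described in Convention~\ref{conv}. So Theorem~\ref{A} reduces to the next statement, which is the general form of the theorem in \cite{Man}.

\begin{thmintro}\label{B}
Let $S\ne S_{1,2}$ have complexity at least $2$, and let $G=\MCG/N$ be a large translation quotient with a surface-inherited HHG structure.
\begin{enumerate}
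\item For each $L$ there is $R$ such that each $(L,L)$-quasi-isometry $G\to G$ is $R$-close to a left multiplication.
\item Each finitely generated group quasi-isometric to $G$ is weakly commensurable with $G$.
\end{enumerate}
\end{thmintro}

\noindent The other two rigidity theorems of \cite{Man} come at little extra cost.

\begin{thmintro}[Combinatorial and algebraic rigidity]\label{Cthm}
If moreover $S\neq S_{2,0}$, then the natural maps from $G$ to $\Aut(\CSN)$, to $\Aut(G)$ and to the abstract commensurator $\Comm(G)$ are isomorphisms.
\end{thmintro}

\subsection*{Sketch of proofs}
Let $\nu$ be the complexity of $S$. The main task is to show that a bilipschitz self-map of an asymptotic cone of $G$ sends Dehn twist flats into Dehn twist flats. The cone is a median algebra of rank at most $\nu$, and the argument has three steps, all of them local.
\begin{enumerate}
\item Near any of its points, a topological copy of $\R^\nu$ is a finite union of convex $\nu$-dimensional boxes. This is an application of the acyclic carrier theorem.
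\item A twist flat branches along every coordinate hyperplane, and so does its image. Counting orthants at interior points of the boxes, we deduce that each orthant is sent to a single box.
\item The edges of these boxes give $\nu$ mutually orthogonal tripods. The distance formula, and the fact that a line contains no tripod, force the boxes into a single twist flat.
\end{enumerate}
A compactness argument transfers the conclusion to $G$, where the intersection pattern of the twist flats determines $\CSN$.

\subsection*{Comparison with earlier proofs}
The proof in \cite{Man} starts from the Quasiflats Theorem of Behrstock, Hagen, and Sisto \cite{BHS21}. That theorem rests on the cubulation of hulls, on Huang's theorem for cube complexes \cite{Hua}, and on results of \cite{Bow18}. From it one obtains a map on \emph{hinges}, which is turned into an automorphism of $\CSN$ under six further assumptions. None of this is needed here: besides the axioms of hierarchical hyperbolicity, we use only the distance formula and the coarse median from \cite{BHS19}.

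The idea of detecting twist flats by their branching in an asymptotic cone is due to Behrstock, Kleiner, Minsky, and Mosher \cite{BKMM}, after Kleiner and Leeb \cite{KL}. The closest earlier argument is Bowditch's proof for $\MCG$ itself \cite{Bow18}, whose general plan we follow. In particular, step (1) is a version of \cite[Proposition 1.2]{Bow18}, and relatives of step (2) appear in \cite{Bow18} and, for cube complexes, in work of Bader, Bensaid, and Petyt \cite{BBP}. That median cubes yield orthogonal domains is also well known \cite{Bow13,BHS19}. Our contribution is a short proof of each step which works in the quotient. Step (1) is done without median metrics or dimension theory, step (2) is a count, and step (3) uses a single local property of the curve graph.

The covering argument in Section~\ref{sec:comb} is Mangioni's, and we include it to keep the paper self-contained. Deriving algebraic from quasi-isometric rigidity follows \cite{MS,Man}, though we do not need acylindrical hyperbolicity for it.

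\subsection*{Outline of the paper}
Sections~\ref{sec:setting} and~\ref{sec:comb} deal with the graph $\CSN$. Section~\ref{sec:median} contains steps (1) and (2), and Section~\ref{sec:flats} contains step (3). Theorems~\ref{B}, \ref{Cthm} and~\ref{A} are proved in Sections~\ref{sec:qi}, \ref{sec:alg} and~\ref{sec:examples}, respectively.

\section{Large translation quotients}\label{sec:setting}
Throughout, $S=S_{g,p}$ is a connected orientable surface of genus $g$ with $p$ punctures. We assume that its complexity $\nu=3g+p-3$ is at least $2$, that $S\ne S_{1,2}$, and that $G=\MCG/N$ is a large translation quotient. We fix a word metric $\dist$ on $G$.

\begin{lem}[Local isomorphism]\label{lem:local}
The projection $\CS\to\CSN$ maps the subgraph spanned by a ball of radius $3$ isomorphically onto the subgraph spanned by the corresponding ball.
\end{lem}

\begin{proof}
Paths lift, so the map is onto. If $x,y$ lie in the ball, $n\in N$, and $ny$ is equal or adjacent to $x$, then $\dist_{\CS}(y,ny)\le7$, and so $n=1$.
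\end{proof}

\noindent We refer to the vertices of $\CSN$ as \emph{curves}, and to its maximal cliques as \emph{pants decompositions}. By the lemma, the latter are the images of the pants decompositions of $S$. Thus they have $\nu$ elements and form finitely many $G$-orbits.

\begin{lem}[Replacing a curve]\label{lem:move}
Let $P$ be a pants decomposition and let $\alpha\in P$.
\begin{enumerate}
\item There is a curve $\alpha'\ne\alpha$ such that $(P-\{\alpha\})\cup\{\alpha'\}$ is a pants decomposition.
\item For every such $\alpha'$ there is $\beta\in P-\{\alpha\}$ which is the only curve adjacent to $\alpha'$ and to all of $P-\{\beta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
All the curves involved are within distance $2$ of $\alpha$, so we may work in $S$. The curves of $P-\{\alpha\}$ cut out one piece $W$ of complexity one, and $\alpha'$ can be any curve of $W$ other than $\alpha$. Then $\alpha$ and $\alpha'$ fill $W$. As $\nu\ge2$, the piece $W$ has a boundary curve $\beta\in P$. Any other curve adjacent to all of $P-\{\beta\}$ crosses $\beta$, so it enters $W$. It misses $\alpha$, so it crosses $\alpha'$.
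\end{proof}

\section{Combinatorial rigidity}\label{sec:comb}
For the surfaces we consider, the map $\MCG\to\Aut(\CS)$ is onto, and it is injective unless $S=S_{2,0}$ \cite{Iva,Kor,Luo}. This passes to the quotient.

\begin{thm}\label{thm:comb}
The map $G\to\Aut(\CSN)$ is onto, and it is injective unless $S=S_{2,0}$.
\end{thm}

\begin{proof}
In both $\CS$ and $\CSN$, attach a disc to every embedded cycle of length at most $5$. By Lemma~\ref{lem:local}, the projection extends to a regular covering with deck group $N$. We claim that the total space is simply connected. If $\nu\ge3$, the triangles already suffice, by Harer \cite{Har}.

For $S_{0,5}$ the claim is due to Przytycki (see \cite{Man}), and it can be seen as follows. The vertices of the pants graph are the edges of $\CS$. Send each of them to its midpoint, and send each elementary move to the path through the unchanged curve. The pants decompositions containing a given curve span a connected subgraph, so this map is onto on fundamental groups. Up to homotopy it does not increase the length of loops. Finally, the pants graph of $S_{0,5}$ becomes simply connected once its triangles and pentagons are filled \cite{HLS}.

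Now an automorphism of $\CSN$ extends over the discs. It therefore lifts to an automorphism of $\CS$, which comes from $\MCG$. A mapping class acting trivially on $\CSN$ is a deck transformation, so it lies in $N$ if $\MCG$ acts faithfully on $\CS$.
\end{proof}

\section{Branching flats in median algebras}\label{sec:median}
\noindent This section is pure topology and makes no reference to surfaces.

\subsection{Background on median algebras}
We refer to \cite{Bow13} for the basic theory. In a median algebra $(X,\mu)$, the \emph{interval} $[a,b]$ is $\{x:\mu(a,b,x)=x\}$, and $\mu(a,b,\cdot)$ retracts $X$ onto it. A set is \emph{convex} if it contains the interval between any two of its points, and $\hull(A)$ is the smallest convex set containing $A$. A \emph{$k$-cube} is a subalgebra isomorphic to $\{0,1\}^k$, and the \emph{rank} is the largest such $k$. Points $a,b$ \emph{span a square at} $z$ if they are the two neighbours of $z$ in a $2$-cube.

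In this section $X$ is a path-connected metric space with a Lipschitz median $\mu$ of rank at most $\nu$. We use three standard facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A finite subset generates a finite subalgebra $\Pi$. This is the vertex set of a CAT(0) cube complex whose cells are cubes of $\Pi$, and non-empty convex subsets of $\Pi$ span contractible subcomplexes \cite{Che,Bow13}.
\item\label{M2} One obtains $\hull(A)$ from $A$ by adding all intervals $\nu$ times \cite[Section 6]{Bow13}. As $\mu$ is Lipschitz, $\diam\hull(A)$ is therefore at most a fixed multiple of $\diam A$.
\item\label{M3} Let $z$ be a vertex of a cube, with neighbours $a_1,\dots,a_k$ and opposite vertex $p$. The hull of the cube is $[z,p]$, a distributive lattice in which the $a_i$ are disjoint and have join $p$. So it is isomorphic to $\prod[z,a_i]$ as a topological median algebra.
\end{enumerate}

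If $k=\nu$ in \ref{M3}, then each $[z,a_i]$ is totally ordered, since two incomparable elements would produce a $(\nu+1)$-cube. It is also path-connected, and each of its other points separates $z$ from $a_i$, so it is an arc. Thus the hull of a $\nu$-cube is a convex copy of the topological median algebra $[0,1]^\nu$. We call it a \emph{box}.

A \emph{chamber} at $x$ is the germ at $x$ of a box with corner $x$. Two boxes $[x,p]$ and $[x,q]$ meet in $[x,\mu(x,p,q)]$, which in each of them is a product of initial segments of the edges. Hence \emph{two distinct chambers at $x$ meet in a proper face of each}.

\subsection{Top-dimensional discs}

\begin{prop}\label{prop:disc}
If $M\subseteq X$ is homeomorphic to $\R^\nu$, then its germ at any $x\in M$ is a finite union of chambers.
\end{prop}

\noindent We use chains mod $2$ and the acyclic carrier theorem \cite[\S13]{Mun}. Suppose that each cell of a complex is assigned an acyclic subcomplex of a target complex, compatibly with passing to faces. The theorem says that some augmentation-preserving chain map sends each cell into its assigned subcomplex, and that any two such maps differ by a chain homotopy which does the same.

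\begin{proof}
\textbf{Step 1: finitely many boxes cover $M$ near $x$.}
Identify $M$ with $\R^\nu$, and let $D$ be a Euclidean simplex with $x$ in its interior. Triangulate $D$ by $T$, and let $Y$ be the closure of the union of the sets $\hull(\sigma)$, for $\sigma$ a simplex of $T$ in $\partial D$. By \ref{M2} we can take $T$ so fine that $x\notin Y$. Let $\Pi$ be the subalgebra generated by the vertices of $T$, and let $Z$ be the union of the hulls of its $\nu$-cubes. It suffices to show that each interior point $u$ of $D$ lies in the closed set $Y\cup Z$.

Let $T'$ be a subdivision of $T$, and let $\Pi'\supseteq\Pi$ be the subalgebra generated by its vertices. Write $C_*(\Pi)$ and $C_*(\Pi')$ for the cellular chains of the two cube complexes. By \ref{M1} there are chain maps
\[c\colon C_*(T)\to C_*(\Pi),\qquad j\colon C_*(\Pi)\to C_*(\Pi'),\qquad c'\colon C_*(T')\to C_*(\Pi'),\]
each sending every cell to a chain whose vertices lie in the hull of that cell. Regard $C_*(T)$ as a subcomplex of $C_*(T')$ by subdivision. On it, $jc$ and $c'$ both have this property, so they differ by a chain homotopy $H$ which has it too. Since $\Pi'$ has no $(\nu+1)$-cubes, $H[D]=0$, and hence
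\[c'[D]=jc[D]+H[\partial D].\]
Therefore every cell of $c'[D]$ has its vertices in $Y\cup Z$.

It remains to find cells of $c'[D]$ close to $u$ when $T'$ is fine. Let $\theta\colon\Pi'\to D$ be a nearest-point map. Let $\theta_*$ be a chain map from $C_*(\Pi')$ to the singular chains of $\R^\nu$ which sends each cube $Q$ into the Euclidean convex hull of $\theta(Q)$. Fix $\eta>0$ smaller than the Euclidean distance from $u$ to $\partial D$. If $T'$ is fine enough, then by \ref{M2} the map $\theta$ sends $\Pi'\cap\hull(\sigma)$ into the Euclidean $\eta$-neighbourhood $\sigma^\eta$, for each simplex $\sigma$ of $T'$. So $\theta_*c'$ and the inclusion are both carried by the Euclidean convex sets $\sigma^\eta$. It follows that
\[\theta_*c'[D]=[D]\neq0\quad\text{in }H_\nu(\R^\nu,\R^\nu-\{u\}).\]
Thus $u$ lies in the Euclidean convex hull of $\theta(Q)$ for some cell $Q$ of $c'[D]$. This cell occurs in some $c'(\sigma)$, so $Q\subseteq\hull(\sigma)$ and $u\in\sigma^\eta$. As $\eta$ and the mesh of $T'$ tend to $0$, the vertices of $Q$ converge to $u$, as required.

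\smallskip
\textbf{Step 2: discarding chambers.}
Drop the boxes which miss $x$, cut the others along the hyperplanes through $x$, and keep one box for each germ. Near $x$, the set $M$ is now covered by boxes $B_1,\dots,B_m$ with corner $x$, and the open cube $(0,1)^\nu$ in each one misses the others. Let $O_i=(0,\delta)^\nu\subseteq B_i$, with $\delta$ small. The set $M\cap O_i$ is closed in $O_i$ because $M$ is locally compact, and it is open in $O_i$ by invariance of domain. So each $O_i$ is contained in $M$ or disjoint from it. Again by invariance of domain, the proper faces of the $B_i$ meet $M$ in a nowhere dense subset. Hence, near $x$, the set $M$ is the union of the closures of those $O_i$ that it contains.
\end{proof}

\subsection{Orthants are chambers}

\begin{defn}
A \emph{branching flat} is a subset $F\subseteq X$, together with a homeomorphism $(t_1,\dots,t_\nu)\colon F\to\R^\nu$, such that each half-space $\{t_i\ge s\}$ equals $F\cap M$ for some $M\subseteq X$ homeomorphic to $\R^\nu$.
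\end{defn}

\noindent The \emph{coordinate hyperplanes} $\{t_i=t_i(x)\}$ cut the germ of $F$ at $x$ into $2^\nu$ closed \emph{orthants}. The definition does not mention the median, so a topological embedding $X\to X$ carries branching flats to branching flats.

\begin{prop}\label{prop:orthant}
Each orthant of a branching flat $F$ at a point $x$ is a chamber, and the edges of this chamber are the coordinate rays of the orthant.
\end{prop}

\begin{proof}
First, any chamber $\Delta\subseteq F$, at any point $y$, lies in an orthant at $y$. Indeed, write $\{t_i\ge t_i(y)\}=F\cap M$. By Proposition~\ref{prop:disc}, $\Delta\cap M$ is a union of faces of $\Delta$. So it is either all of $\Delta$ or nowhere dense in $\Delta$, and in the second case $\Delta\subseteq\{t_i\le t_i(y)\}$.

Now let $B\subseteq F$ be a box with corner $x$, and let $h\colon[0,1]^\nu\to\R^\nu$ be the change from the coordinates of $B$ to those of $F$. At an interior point $y$, the map $h$ is a local homeomorphism by invariance of domain. The $2^\nu$ orthants of $B$ at $y$ are chambers, so $h$ sends each of them into one of the $2^\nu$ orthants at $h(y)$. Their images are closed and together cover a neighbourhood of $h(y)$. So $h$ matches the two families bijectively, sending each orthant \emph{onto} an orthant.

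The coordinate rays are the minimal intersections of orthants other than the point, and two rays are opposite exactly when no orthant contains both. Hence $h$ preserves germs of coordinate lines, and so it maps each coordinate segment in $(0,1)^\nu$ into a coordinate line. By continuity, nearby parallel segments go into parallel lines. After one permutation of the coordinates, then, all segments in direction $i$ go into lines in direction $i$. This means that $h(s_1,\dots,s_\nu)=(h_1(s_1),\dots,h_\nu(s_\nu))$ with each $h_i$ strictly monotone, on the open cube and hence on the closed one.

Thus every chamber of $F$ at $x$ is an orthant, with the same edges. These chambers cover the germ of $F$ by Proposition~\ref{prop:disc}, so every orthant occurs.
\end{proof}

\section{Dehn twist flats}\label{sec:flats}
\noindent We now return to $G$, and show how to recognise a twist flat in an asymptotic cone.

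\subsection{Surface-inherited HHG structures}
From here on we assume the following.

\begin{conv}[Surface-inherited HHG structure]\label{conv}
The group $G$ has a HHG structure of the following form.
\begin{itemize}
\item The domains are the $N$-orbits of essential subsurfaces. Two of them are nested, or orthogonal, exactly when they have representatives which are.
\item For a proper subsurface $U$, the coordinate space of its orbit is $(\bigcup_{n\in N}\C(nU))/N$, an isometric copy of $\C U$. Here $\C U$ is the curve graph, with the usual modifications for annuli and in complexity one.
\end{itemize}
The action of $G$ on these data is induced by that of $\MCG$, and the projections are equivariant. (In \cite{Man} the top coordinate space is also required to be $\CSN$. We will not use this.)
\end{conv}

There are finitely many orbits of domains, so the bounded coordinate spaces are uniformly bounded and can be ignored. From now on, \emph{domain} means a domain with unbounded coordinate space. A non-maximal domain is then the orbit of an annulus or of a connected subsurface of positive complexity. It \emph{carries} the image in $\CSN$ of the core curve in the first case, and the images of all non-peripheral curves of the subsurface in the second. By Lemma~\ref{lem:local}, only annuli carry a single curve, and we identify annuli with curves. Curves carried by orthogonal domains are adjacent, so \emph{a pairwise orthogonal family has at most $\nu$ members}.

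Say that $U$ \emph{projects to} $V$ if $U$ is transverse to $V$ or properly nested in it. In this case there is a relative projection $\rho^U_V\subseteq\C V$. Of two distinct non-orthogonal domains, at least one projects to the other. The sets $\rho^U_V$ and $\pi_U(x)$, for $x\in G$, are uniformly bounded, and as usual we compute with them as if they were points. Write $\dist_U(x,y)$ for the distance from $\pi_U(x)$ to $\pi_U(y)$. Let $[t]_K$ be $t$ if $t\ge K$, and $0$ otherwise.

By \cite{BHS19}, there is $E$ such that the spaces $\C U$ are $E$-hyperbolic, the maps $\pi_U$ are $(E,E)$-coarsely Lipschitz, and the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \emph{Distance formula} \cite[Theorem 4.5]{BHS19}. For each large $K$, the quantities $\dist(x,y)$ and $\sum_U[\dist_U(x,y)]_K$ agree up to multiplicative and additive constants depending on $K$.
\item\label{H2} \emph{Consistency and bounded geodesic image.} If $U$ projects to $V$ and $\dist_U(x,y)\ge E$, then $\rho^U_V$ is $E$-close to each geodesic from $\pi_V(x)$ to $\pi_V(y)$.
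\item\label{H3} \emph{Partial realisation.} Given pairwise orthogonal $U_i$ and points $p_i\in\pi_{U_i}(G)$, there is $x\in G$ such that $\pi_{U_i}(x)$ is $E$-close to $p_i$, and $\pi_V(x)$ is $E$-close to $\rho^{U_i}_V$ whenever $U_i$ projects to $V$.
\item\label{H4} \emph{Coarse median} \cite[Theorem 7.3]{BHS19}. There is a coarse median $m\colon G^3\to G$ such that $\pi_U(m(x,y,z))$ is $E$-close to each side of any geodesic triangle with vertices $\pi_U(x),\pi_U(y),\pi_U(z)$.
\end{enumerate}
Moreover, each annular graph $\C\alpha$ is $(1,E)$-quasi-isometric to $\R$, and the Dehn twist about $\alpha$ acts on it loxodromically \cite[Section 2.4]{MM}.

\subsection{Flats in the group and in its cones}
For a pants decomposition $P$, let
\[F_P=\{x\in G:\ \pi_V(x)\text{ is $E$-close to }\rho^\alpha_V\text{ whenever }\alpha\in P\text{ projects to }V\}.\]
Then $gF_P=F_{gP}$. Let $A_P\le G$ be generated by the Dehn twists about the curves of a lift of $P$. We write $\Nb_r$ for $r$-neighbourhoods in $G$.

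\begin{lem}\label{lem:flat}
The following hold, with constants independent of $P$ in (1) and (2).
\begin{enumerate}
\item The sets $\pi_V(F_P)$, for $V\notin P$, are uniformly bounded, and $F_P\to\prod_{\alpha\in P}\C\alpha$ is a quasi-isometry.
\item For each large $K$ there is $C$ with $\dist(x,F_P)\le C+C\sum_{V\notin P}[\dist_V(x,F_P)]_K$.
\item The group $A_P$ acts coboundedly on $F_P$.
\item Pants decompositions $P_1,\dots,P_k$ have a common curve if and only if $\bigcap_i\Nb_r(F_{P_i})$ is unbounded for some $r$.
\end{enumerate}
\end{lem}

\begin{proof}
A domain $V\notin P$ is not orthogonal to all of $P$, and annuli are minimal for nesting. So some $\alpha\in P$ projects to $V$, which bounds $\pi_V(F_P)$. The rest of (1) follows from \ref{H1} and \ref{H3}. For (2), apply \ref{H1} to $x$ and a point of $F_P$ with coarsely the same projections as $x$ to the annuli of $P$.

For (3), the twist about $\alpha\in P$ is loxodromic on $\C\alpha$. The twists about $P-\{\alpha\}$ all fix some curve crossing $\alpha$, so they generate a group with bounded orbits on $\C\alpha$. Now use (1).

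For (4), the twist about a common curve has infinite order and preserves each $F_{P_i}$, so the intersection is unbounded as soon as it is non-empty. If there is no common curve, then by (1) the intersection has uniformly bounded projection to every domain, and so it is bounded by \ref{H1}.
\end{proof}

Let $X$ be an asymptotic cone of $G$, based at the identity, with scales $\lambda_n\to\infty$ and non-principal ultrafilter $\omega$. Assertions about sequences are meant for $\omega$-almost all $n$, and limits are taken along $\omega$. The space $X$ is geodesic, and $m$ induces on it a Lipschitz median $\mu$ \cite{Bow13}.

A \emph{twist flat} in $X$ is a non-empty ultralimit $F=\lim F_{P_n}$. After rescaling, the projections to the $\nu$ annuli of $P_n$ converge to functions $t_1,\dots,t_\nu\colon X\to\R$. By Lemma~\ref{lem:flat}(1), these restrict to bilipschitz coordinates $F\to\R^\nu$.

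\begin{lem}\label{lem:coneflat}
Let $F=\lim F_{P_n}$ be a twist flat.
\begin{enumerate}
\item The set $F$ is convex.
\item If $F\cap\lim F_{Q_n}$ contains a topological $\nu$-disc, then $Q_n=P_n$.
\item Each coordinate hyperplane $H$ of $F$ equals $F\cap F'$ for some twist flat $F'$, in which $H$ is again a coordinate hyperplane with the same coordinates. In particular, $F$ is a branching flat.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x,y\in F_P$ and $z\in G$, then $m(x,y,z)$ is uniformly close to $F_P$, by \ref{H4} and parts (1) and (2) of Lemma~\ref{lem:flat}.

(2) If $\alpha_n\in P_n-Q_n$, the corresponding function $t_i$ is constant on $\lim F_{Q_n}$. So the intersection lies in a coordinate hyperplane of $F$.

(3) Pick $x\in H$. There are finitely many orbits of pants decompositions, so $P_n=g_nP$ for a fixed $P$. By Lemma~\ref{lem:flat}(3), we may choose the $g_n$ so that they represent $x$. After translating, $x$ is the basepoint and $F=\lim F_P=\lim A_P$. Let $\alpha\in P$ be the curve whose coordinate is constant on $H$, let $P'$ be obtained by replacing $\alpha$ as in Lemma~\ref{lem:move}(1), and let $F'=\lim F_{P'}$. The group generated by the twists about $P-\{\alpha\}$ converges to $H$, and likewise to a coordinate hyperplane of $F'$. The proof of (2) gives $F\cap F'\subseteq H$. Finally, a half of $F$ and a half of $F'$, glued along $H$, form a copy of $\R^\nu$.
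\end{proof}

\subsection{Recognising twist flats}
Fix a finite set $A\subseteq X$ and a point $z\in A$. Choose a representing sequence for each point of $A$, and suppress the index $n$. For a domain $U$, define the error
\[\eps_U=\max\big\{\tfrac12\big(\dist_U(u,v)+\dist_U(v,w)-\dist_U(u,w)\big):\ u,v,w\in A,\ v\in[u,w]\big\}.\]
By \ref{H4}, each term is at most $\dist_U(v,m(u,v,w))+E$, and $v\in[u,w]$ means that $\dist(v,m(u,v,w))=o(\lambda_n)$. So \ref{H1} gives
\begin{equation}\label{eq:error}
\sum_U[\eps_U]_K=o(\lambda_n),
\end{equation}
where $K$ is a fixed constant, large compared with $E$ and with the thresholds above. Call $U$ \emph{relevant} for $a\in A$ if $\dist_U(z,a)>2\eps_U+K$.

\begin{lem}\label{lem:relevant}
Let $a,b,c\in A-\{z\}$.
\begin{enumerate}
\item The sum of $[\dist_U(z,a)]_{3K}$ over the domains not relevant for $a$ is $o(\lambda_n)$. In particular, some domain is relevant for $a$.
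\item If $a,b$ span a square at $z$ whose fourth vertex is in $A$, then each domain relevant for $a$ is orthogonal to each domain relevant for $b$.
\item If $z\in[a,b]\cap[b,c]\cap[a,c]$, then no annulus is relevant for all of $a,b,c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $3K\le\dist_U(z,a)\le2\eps_U+K$, then $\dist_U(z,a)\le3[\eps_U]_K$. Now use \eqref{eq:error} for the first assertion and \ref{H1} for the second.

(2) Let $p$ be the fourth vertex. For a domain $W$, write $|uv|=\dist_W(u,v)$. Since $z\in[a,b]$ and $a,b\in[z,p]$, we have
\begin{align}
|zp|+|ab|&\ge|zb|+|ap|+2(|za|-2\eps_W),\label{eq:a}\\
|zp|+|ab|&\ge|za|+|bp|+2(|zb|-2\eps_W).\label{eq:b}
\end{align}
Let $U$ be relevant for $a$, and $V$ for $b$. If $U=V$, then in this space the sum of the diagonals exceeds both sums of opposite sides by more than $2K$. This violates the four-point condition for hyperbolicity.

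So, if $U$ and $V$ are not orthogonal, we may assume by symmetry that $U$ projects to $V$. Take $W=U$ in \eqref{eq:a}. Its left side is at most $|zb|+|ap|+2|bp|$, so $\dist_U(b,p)>K$. Also $\dist_U(z,a)>K$. By \ref{H2}, the geodesics in $\C V$ from $z$ to $a$ and from $b$ to $p$ both pass $E$-close to $\rho^U_V$. For $W=V$ this gives $|zp|+|ab|\le|za|+|bp|+4E$, contradicting \eqref{eq:b}.

(3) Suppose that the annulus $U$ is relevant for all three points. Up to an additive error $\C U$ is a line, so two of them, say $a$ and $b$, project to the same side of $z$. Then $\eps_U\ge\min\{\dist_U(z,a),\dist_U(z,b)\}-K$, which contradicts relevance.
\end{proof}

\noindent By (1) and (2), a $k$-cube in $X$ yields $k$ pairwise orthogonal domains. So $X$ has rank at most $\nu$, and Section~\ref{sec:median} applies to it.

\begin{prop}[Orthogonal tripods]\label{prop:tripod}
Let $z\in X$, and let $a_i^+,a_i^-,a_i^0\in X-\{z\}$ for $1\le i\le\nu$. Suppose that:
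\begin{enumerate}[(a)]
\item $z\in[a_i^s,a_i^t]$ whenever $s\ne t$;
\item $a_i^s$ and $a_j^t$ span a square at $z$ whenever $i\ne j$ and $t\ne0$.
\end{enumerate}
Then some twist flat contains $z$ and all the points $a_i^\pm$.
\end{prop}

\begin{proof}
Let $A$ consist of the vertices of these squares. Let $\Gamma_i$ be the set of curves carried by the domains relevant for $a_i^+$ or for $a_i^-$. By Lemma~\ref{lem:relevant}, each $\Gamma_i$ is non-empty, and curves from different $\Gamma_i$ are adjacent. So any choice of $\alpha_i\in\Gamma_i$ gives a pants decomposition $P$.

Suppose that some $\Gamma_j$ contains a second curve $\alpha_j'$. By Lemma~\ref{lem:move}(2), there is $i\ne j$ such that $\alpha_i$ is the only curve adjacent to all of $\bigcup_{k\ne i}\Gamma_k$. By (b) and Lemma~\ref{lem:relevant}(2), a domain relevant for one of $a_i^+,a_i^-,a_i^0$ can then carry only $\alpha_i$. Hence the annulus $\alpha_i$ is relevant for all three points, contradicting Lemma~\ref{lem:relevant}(3). We conclude that, for each $i$, the annulus $\alpha_i$ is the unique domain relevant for $a_i^+$, and the unique one relevant for $a_i^-$.

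For $V\notin P$, let $M_V=\max_{i,\pm}\dist_V(z,a_i^\pm)$. Lemma~\ref{lem:relevant}(1) now gives $\sum_{V\notin P}[M_V]_{3K}=o(\lambda_n)$. Some $\alpha_i$ projects to $V$, so by \ref{H2} the set $\pi_V(F_P)$ is $2E$-close to a geodesic from $\pi_V(z)$ to $\pi_V(a_i^+)$. If $w$ is $z$ or one of the $a_j^\pm$, it follows that $\dist_V(w,F_P)\le2M_V+2E$, and hence $[\dist_V(w,F_P)]_{9K}\le3[M_V]_{3K}$. By Lemma~\ref{lem:flat}(2), $\dist(w,F_P)=o(\lambda_n)$.
\end{proof}

\section{Quasi-isometric rigidity}\label{sec:qi}
\noindent In this section we assemble the proof of Theorem~\ref{B}.

\subsection{Flats go to flats}

\begin{prop}\label{prop:cone}
A bilipschitz map $f\colon X\to X$ sends each twist flat $F$ into a twist flat.
\end{prop}

\begin{proof}
Fix $x\in F$ and put $z=f(x)$. Let $\ell_i^\pm$ be the two rays of $F$ at $x$ in the $i$th direction. Let $F_i$ be a twist flat which meets $F$ in the $i$th coordinate hyperplane through $x$, as in Lemma~\ref{lem:coneflat}(3). Let $\ell_i^0$ be a coordinate ray of $F_i$ at $x$ which leaves that hyperplane. Choose points $a_i^s\in f(\ell_i^s)-\{z\}$ close to $z$.

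If $i\ne j$ and $t\ne0$, then $\ell_i^s$ and $\ell_j^t$ are rays of a common orthant of $F$ or of $F_i$. The sets $f(F)$ and $f(F_i)$ are branching flats, so by Proposition~\ref{prop:orthant} the images of these rays begin with two edges of a box. Thus $a_i^s$ and $a_j^t$ span a square at $z$, and $[z,a_i^s]\subseteq f(\ell_i^s)$. For $s\neq t$, the rays $\ell_i^s$ and $\ell_i^t$ meet only at $x$, so $\mu(z,a_i^s,a_i^t)=z$.

By Proposition~\ref{prop:tripod}, some twist flat contains $z$ and all the $a_i^\pm$. Being convex, it contains the $2^\nu$ chambers of $f(F)$ at $z$. So each point of $F$ has a neighbourhood which $f$ sends into a twist flat. That flat is unique by Lemma~\ref{lem:coneflat}(2), so it depends on the point in a locally constant way, and $F$ is connected.
\end{proof}

\begin{prop}\label{prop:uniform}
For each $L$ there is $r$ with the following property. For each $(L,L)$-quasi-isometry $f\colon G\to G$ and each pants decomposition $P$, there is a pants decomposition $Q$ with $f(F_P)\subseteq\Nb_r(F_Q)$.
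\end{prop}

\begin{proof}
By Lemma~\ref{lem:flat}(1), there is $C$ such that any two points of any $F_P$ are joined inside $F_P$ by steps of length at most $C$. Given $r$, $f$, $P$ and $x\in F_P$, call $Q$ \emph{best at $x$} if it minimises the integer
\[e_x(Q)=\max\{\dist(f(y),F_Q):\ y\in F_P,\ \dist(x,y)\le r\}.\]
We claim that some $r$, depending only on $L$, has the following property: if $x,x'\in F_P$ are $C$-close, $Q$ is best at $x$ and $Q'$ is best at $x'$, then $Q=Q'$ and $e_x(Q)\le r$. A single $Q$ is then best at every point of $F_P$, and the proposition follows.

If the claim fails, choose a counterexample $(f_n,P_n,x_n,x_n',Q_n,Q_n')$ for each $r=n$. After translating, $x_n=f_n(x_n)=1$. In the cone with $\lambda_n=n$, the $f_n$ converge to a bilipschitz map $f$. By Proposition~\ref{prop:cone}, it sends $F=\lim F_{P_n}$ into some $\lim F_{P_n'}$. So $e_{x_n}(P_n')$ and $e_{x_n'}(P_n')$ are $o(n)$, and by minimality so are $e_{x_n}(Q_n)$ and $e_{x_n'}(Q_n')$. Hence $\lim F_{Q_n}$ and $\lim F_{Q_n'}$ both contain the image of the open unit ball of $F$. Lemma~\ref{lem:coneflat}(2) gives $Q_n=Q_n'$, and also $e_{x_n}(Q_n)\le n$, a contradiction.
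\end{proof}

\subsection{From flats to curves}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f\colon G\to G$ be an $(L,L)$-quasi-isometry. By Lemma~\ref{lem:flat}(1), $F_P$ lies in a bounded neighbourhood of $F_Q$ only if $P=Q$. Applying Proposition~\ref{prop:uniform} to $f$ and to a quasi-inverse, we obtain a unique permutation $\Phi$ of the pants decompositions such that $f(F_P)$ lies in a bounded neighbourhood of $F_{\Phi(P)}$. In fact $f(F_P)\subseteq\Nb_r(F_{\Phi(P)})$, with $r$ depending only on $L$.

By Lemma~\ref{lem:flat}(4), a finite family of pants decompositions has a common curve if and only if its image under $\Phi$ does. The same then holds for infinite families, because pants decompositions are finite sets. By Lemma~\ref{lem:move}(1), the only curve common to the family $\{P:\alpha\in P\}$ is $\alpha$, so these families are exactly the maximal ones with a common curve. Hence $\Phi$ permutes them. This gives a permutation $\phi_f$ of the curves with $\Phi(P)=\phi_f(P)$. Two curves are adjacent exactly when they lie in a common pants decomposition, so $\phi_f\in\Aut(\CSN)$.

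By the uniqueness of $\Phi$, the assignment $f\mapsto\phi_f$ respects composition and is unchanged by bounded perturbations of $f$. It sends left multiplication by $g$ to the action of $g$.

\smallskip
(1) By Theorem~\ref{thm:comb}, some $g\in G$ induces $\phi_f$. Let $g$ be any such element. Using Lemma~\ref{lem:move}(1), fix pants decompositions $P_1,\dots,P_k$ with no common curve, and fix $r_0$ such that $1\in\Nb_{r_0}(F_{P_i})$ for all $i$. Any $x\in G$ lies in $\Nb_{r_0}(F_{xP_i})$, so $f(x)\in\Nb_{r_1}(F_{gxP_i})$ with $r_1=Lr_0+L+r$. Thus
\[(gx)^{-1}f(x)\in\bigcap_i\Nb_{r_1}(F_{P_i}).\]
This set is bounded by Lemma~\ref{lem:flat}(4), and it depends only on $L$.

\smallskip
(2) This deduction is standard (compare \cite{Sch}). Applying the argument for (1) to the identity map shows that the kernel $Z$ of $G\to\Aut(\CSN)$ is finite. Let $q\colon H\to G$ be a quasi-isometry from a finitely generated group, with quasi-inverse $\bar q$. The maps $f_h(x)=q(h\bar q(x))$, for $h\in H$, are quasi-isometries with uniform constants, and $f_h\circ f_{h'}$ is at bounded distance from $f_{hh'}$. So $\psi(h)=\phi_{f_h}$ defines a homomorphism $H\to\Aut(\CSN)=G/Z$. By the proof of (1), the coset $\psi(h)$ is uniformly close to $f_h(1)$, and hence to $q(h)$. As $q$ is proper and coarsely onto, $\psi$ has finite kernel and its image has finite index.
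\end{proof}

\section{Algebraic rigidity}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Theorem~\ref{thm:comb} identifies $G$ with $\Aut(\CSN)$. An isomorphism $\tau\colon H\to H'$ between finite-index subgroups extends to a quasi-isometry $f$ of $G$. Let $g=\phi_f\in G$. For $h\in H$, the maps $x\mapsto f(hx)$ and $x\mapsto\tau(h)f(x)$ agree on $H$, so they induce the same automorphism of $\CSN$. Thus $gh=\tau(h)g$, and $\tau$ is conjugation by $g$.

If $g\in G$ centralises a finite-index subgroup $H$, then $\dist(gh,h)=\dist(g,1)$ for all $h\in H$. So left multiplication by $g$ is at bounded distance from the identity. Therefore $g$ acts trivially on $\CSN$, and $g=1$.
\end{proof}

\section{Examples of large translation quotients}\label{sec:examples}
The subgroup $N=\{1\}$ satisfies our hypotheses by \cite[Theorem 11.1]{BHS19}, so Theorem~\ref{B} includes the quasi-isometric rigidity of $\MCG$.

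We turn to random quotients. A probability measure on $\MCG$ is \emph{permissible} if it satisfies three conditions. Its support moves a given vertex of $\CS$ a bounded distance. The semigroup generated by the support is a subgroup acting non-elementarily on $\CS$. The largest finite subgroup normalised by this subgroup is the largest finite normal subgroup of $\MCG$.

As in \cite{Man}, the only probabilistic input is the following result of Abbott, Berlyne, Mangioni, Ng, and Rasmussen. In the numbering quoted in \cite{Man}, it is \cite[Theorem A, Construction 4.26, Remarks 4.28 and 5.14]{ABMNR}.

\begin{thm}\label{thm:random}
Let $S$ have complexity at least $4$. A random quotient of $\MCG$, with respect to finitely many permissible measures, is a.a.s.\ a large translation quotient satisfying Convention~\ref{conv}.
\end{thm}

\noindent Theorem~\ref{A} follows from Theorems~\ref{thm:random} and~\ref{B}. In the same way, the conclusion of Theorem~\ref{Cthm} holds a.a.s.\ for these random quotients.

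\end{document}
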